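\documentclass[12pt,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Sliding-Window Shuffle for Cascaded Coded Distributed Computing on Hypercuboid Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Woolsey, Chen and Ji determined an achievable communication load for cascaded coded distributed computing on an $r$-dimensional hypercuboid. The last round of their shuffle requires each node to solve systems of $(2r-1)2^{r-1}$ linear equations whose coefficients are not specified for general $r$. We give a short, self-contained proof of their theorem for all homogeneous and heterogeneous hypercuboids. The packets of the last round are arranged in lists of length $2r-1$, and $r$ nodes each send the XOR of $r$ consecutive packets of a list. Correctness follows by adding adjacent messages. No field extension, random coefficient or rank argument is used. We also show that the load is within a factor of $2$ of the optimum for the given file and function assignments.
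\end{abstract}

\section{Introduction}

In coded distributed computing (CDC), due to Li {\em et al.}~\cite{li}, every file is mapped at $r$ nodes, and this redundancy allows the nodes to exchange intermediate values (IVs) through coded multicasts. In \emph{cascaded} CDC, every output function is also assigned to $s>1$ nodes. Woolsey, Chen and Ji~\cite{wcj}, building on their conference papers~\cite{wcj18,wcj19}, studied a design with $r=s$ in which files and functions are the points of a hypercuboid and nodes are its axis-parallel hyperplanes. Their main theorem \cite[Theorem~1]{wcj} gives an achievable communication load for arbitrary side lengths.

The difficulty in that theorem lies in the IVs for which no node holds both the file and the function. In~\cite{wcj}, these IVs are exchanged within groups of $2r$ nodes. Each node receives $(2r-1)2^{r-1}$ linear combinations of equally many unknown packets, and decodability is inferred from this count. Since a sender can combine only the packets it has, the matrices have forced zeros, and their invertibility needs a further argument. Coefficients are exhibited in~\cite{wcj} only for $r=2$.

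Later cascaded schemes over the binary field~\cite{cwlw,zwcw} use other assignments and have other loads, and \cite[Table~I]{cwlw} lists the hypercube scheme as not operating over $\mathbb F_2$. The exchange within a group is an instance of cooperative data exchange, for which general solutions rely on cut-set conditions and linear network coding~\cite{ess,cw}. Codes for consecutive side information are familiar in index coding~\cite{vr}. The construction closest in form to ours is that of Cheng {\em et al.}~\cite{clcel}, in which nodes send combinations of consecutive windows of IVs. It concerns a cyclic placement where each node stores at least two thirds of the files, and it uses Vandermonde coefficients and determinants.

{\em Contributions:} We prove \cite[Theorem~1]{wcj} with the same assignments, packet size and load.
\begin{itemize}
\item We keep the pairwise XORs of~\cite{wcj} and replace its linear systems by one explicit rule. The new step is to collect packets along a path of coordinate exchanges, so that plain window sums can be encoded and decoded. Decodability reduces to the identity $Y_t\oplus Y_{t+1}=z_t\oplus z_{t+r}$.
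\item The load follows from counting two types of pairs of lattice points, with no enumeration of rounds or node groups.
\item We include a short form of the known converse. It shows optimality within a factor of $2$, where~\cite{wcj} has $64/29$ for homogeneous and $8/3$ for heterogeneous networks.
\end{itemize}

Section~\ref{sec:model} gives the model and Section~\ref{sec:scheme} the shuffle. Section~\ref{sec:load} states the results, Section~\ref{sec:disc} compares the proofs, and Section~\ref{sec:concl} concludes. The proofs are in the appendices.

\paragraph*{Notation Convention}
We write $[n]=\{1,\dots,n\}$, and $\oplus$ is the XOR of bit strings of equal length.

\section{Network Model and Problem Formulation}
\label{sec:model}

There are $K$ nodes, $N$ files and $Q$ output functions. Function $i$ is computed from the IVs $v_{i,1},\dots,v_{i,N}$, where $v_{i,j}$ is a string of $T$ bits obtained from file $w_j$. In the Map phase, a node computes all IVs of the files it stores. In the Shuffle phase, it multicasts messages that depend only on these IVs. In the Reduce phase, it must recover all IVs of its assigned functions from the messages and its own IVs. The communication load is the total number of bits sent, divided by $QNT$.

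We use the NG File Mapping and Cascaded Function Assignment of~\cite{wcj}. Let $r\ge2$, and partition the nodes into nonempty sets $\mathcal K_1,\dots,\mathcal K_r$ of arbitrary sizes $x_i=|\mathcal K_i|$. A \emph{lattice point} is a tuple of nodes
\[
p=(p_1,\dots,p_r)\in\mathcal K_1\times\dots\times\mathcal K_r ,
\]
and there are $X=\prod_{i=1}^r x_i$ of them. Each point $p$ has its own batch of $\eta_1$ files and its own batch of $\eta_2$ functions. Both are given to exactly the nodes $p_1,\dots,p_r$. Thus $N=\eta_1X$, $Q=\eta_2X$, and $s=r$.

The \emph{block} $V(p,q)$ is the concatenation of the IVs of the functions of $p$ and the files of $q$. It has $b=\eta_1\eta_2T$ bits, so $QNT=X^2b$. The problem can now be stated in one line:
\[
\text{nodes $q_1,\dots,q_r$ \emph{have} $V(p,q)$, and nodes $p_1,\dots,p_r$ \emph{need} it.}
\]
As in~\cite{wcj}, a block may be cut into $2r-1$ equal packets.\footnote{If $2r-1$ does not divide $b$, pad with at most $2r-2$ zeros. The extra load vanishes as $T\to\infty$.}

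\section{Sliding-Window Approach for Cascaded CDC}
\label{sec:scheme}

\subsection{$2$-Dimensional Homogeneous Example}

\begin{example}
Take the network of \cite[Example~1]{wcj}. Nodes $1,2,3,4$ hold the files and functions with indices in $\{1,2\}$, $\{3,4\}$, $\{1,3\}$, $\{2,4\}$, respectively. They first send $v_{1,2}\oplus v_{2,1}$, $v_{3,4}\oplus v_{4,3}$, $v_{1,3}\oplus v_{3,1}$ and $v_{2,4}\oplus v_{4,2}$, in this order. It remains to deliver $v_{1,4},v_{4,1},v_{2,3},v_{3,2}$. Cut each into three packets and arrange the packets in four lists:
\[
\begin{array}{ccc|cc}
z_1&z_2&z_3&\text{sender of }z_1\oplus z_2&\text{sender of }z_2\oplus z_3\\ \hline
v_{3,2}^{(1)}&v_{4,1}^{(2)}&v_{2,3}^{(3)}&1&3\\
v_{4,1}^{(1)}&v_{3,2}^{(2)}&v_{1,4}^{(3)}&1&4\\
v_{1,4}^{(1)}&v_{2,3}^{(2)}&v_{4,1}^{(3)}&2&3\\
v_{2,3}^{(1)}&v_{1,4}^{(2)}&v_{3,2}^{(3)}&2&4
\end{array}
\]
In each row, every node has $z_1$ or $z_3$, so the two messages give it the whole row. The load is $(4+8/3)/16=5/12$.
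\end{example}

\subsection{General Achievable Scheme}
\label{sec:general}

Call an ordered pair $(p,q)$ of lattice points \emph{far} if $p_i\ne q_i$ for all $i\in[r]$. Call it \emph{near} if $p\neq q$ and $p_i=q_i$ for some $i$.

{\bf Pair Messages} (from~\cite{wcj19,wcj}): For each unordered near pair $\{p,q\}$, one node common to $p$ and $q$ multicasts
\begin{equation}\label{eq:pair}
V(p,q)\oplus V(q,p).
\end{equation}

{\bf Window Messages}: Cut the block of each far pair into packets $V^{(1)}(p,q),\dots,V^{(2r-1)}(p,q)$. For $t\in[2r-1]$, let $\sigma_t(p,q)$ be the pair obtained by exchanging $p_i$ and $q_i$ for every $i\in[r]$ with $i\le t<i+r$. This is again a far pair. For each ordered far pair $(p,q)$, form the list
\[
z_t=V^{(t)}\big(\sigma_t(p,q)\big),\qquad t\in[2r-1].
\]
For each $i\in[r]$, node $p_i$ multicasts
\begin{equation}\label{eq:window}
Y_i=z_i\oplus z_{i+1}\oplus\dots\oplus z_{i+r-1}.
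\end{equation}

\subsection{$3$-Dimensional Example}

\begin{example}
Let $r=3$, with any side lengths, and fix a far pair $(p,q)$. The packets $z_1,\dots,z_5$ are computed from the files of the points
\[
(p_1,q_2,q_3),\quad(p_1,p_2,q_3),\quad(p_1,p_2,p_3),\quad(q_1,p_2,p_3),\quad(q_1,q_2,p_3).
\]
Nodes $p_1,p_2,p_3$ send $Y_1=z_1\oplus z_2\oplus z_3$, $Y_2=z_2\oplus z_3\oplus z_4$ and $Y_3=z_3\oplus z_4\oplus z_5$. Node $q_2$, for instance, has $z_1$ and $z_5$. It obtains $z_4$ from $Y_1\oplus Y_2$, then $z_2$ from $Y_2\oplus Y_3$, and finally $z_3$ from $Y_1$.
\end{example}

\section{Achievable Communication Load and Optimality}
\label{sec:load}

\subsection{Achievable Communication Load}

\begin{theorem}[{\cite[Theorem~1]{wcj}}]\label{thm:main}
For every $r\ge2$ and all $x_1,\dots,x_r$, the assignments of Section~\ref{sec:model} admit a shuffle with communication load
\begin{equation}\label{eq:Lc}
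L_{\rm c}=\frac{X-1}{2X}+\frac{1}{X(4r-2)}\prod_{i=1}^r(x_i-1)
\;<\;\frac{r}{2r-1}\;\le\;\frac23 .
\end{equation}
\end{theorem}
\begin{IEEEproof}
Appendix~\ref{app:main} shows that the messages \eqref{eq:pair} and \eqref{eq:window} form such a shuffle.
\end{IEEEproof}

\subsection{Optimality}

For the converse, the IVs are independent and uniform, and $L^*$ is the infimum of the load over all shuffles for the same assignments. Assume $x_1\ge\dots\ge x_r$ and $x_1\ge2$.

\begin{theorem}\label{thm:conv}
Order the nodes as $k_1,\dots,k_K$. Let $n_j$ be the number of lattice points containing none of $k_1,\dots,k_j$, with $n_0=X$. Then
\begin{equation}\label{eq:conv}
L^*\ge\frac1{X^2}\sum_{j=1}^K(n_{j-1}-n_j)\,n_j .
\end{equation}
Consequently, $L^*\ge\frac{x_1-1}{2x_1}$ and $L_{\rm c}<2L^*$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:conv}.
\end{IEEEproof}

\begin{remark}
Inequality \eqref{eq:conv} is the permutation bound used in~\cite{wcj}, a form of the acyclic-subgraph bound of index coding~\cite{bbjk}. The bound $\frac{x_1-1}{2x_1}$ is also in~\cite{wcj}. Only the final comparison giving the constant $2$ is new. Appendix~\ref{app:conv} also recovers the other lower bounds of \cite[Theorems~2 and~3]{wcj}. None of this is needed for Theorem~\ref{thm:main}.
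\end{remark}

\section{Discussions}
\label{sec:disc}

The shuffle above is an explicit instance of the Multi-round Shuffle Phase of~\cite{wcj}, so Theorem~\ref{thm:main} holds for that scheme itself. The messages \eqref{eq:pair} are those of its first $r-1$ rounds. For the last round, fix a group containing two nodes from each $\mathcal K_i$. Exactly $2^r$ ordered far pairs $(p,q)$ consist of these nodes, and each node lies in $p$ for half of them. Hence \eqref{eq:window} makes each node send $2^{r-1}$ combinations of its own packets of the group, as~\cite{wcj} prescribes.

The simplification comes from the choice of these combinations. In~\cite{wcj}, all $(2r-1)2^r$ packets of a group are coded together. Here they fall into $2^r$ separate lists, each decoded by inspection. Treating all near pairs alike also removes the sum over subsets of dimensions, and the product identity used to evaluate it, from the computation of the load.

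\section{Conclusion}
\label{sec:concl}

Two kinds of XOR messages achieve the hypercuboid load of Woolsey, Chen and Ji on every network of their family. This gives an elementary and complete proof of their theorem, and a binary shuffle that is within a factor of $2$ of optimal for their assignments.

\appendices

\section{Proof of Theorem~\ref{thm:main}}
\label{app:main}

{\bf Correctness}: Each node $p_i$ must obtain $V(p,q)$ for every $q$. It has $V(q,p)$, which settles the case $q=p$. If $(p,q)$ is near, a common node has both blocks in \eqref{eq:pair} and can send their sum, from which $p_i$ removes $V(q,p)$.

Now let $(p,q)$ be far. The $i$-th coordinate of the second point of $\sigma_t(p,q)$ is $p_i$ if $i\le t<i+r$, and is $q_i$ otherwise. Therefore
\begin{equation}\label{eq:has}
\text{node $p_i$ has $z_t$ if $i\le t<i+r$, and node $q_i$ has $z_t$ otherwise.}
\end{equation}
In particular, $p_i$ can form $Y_i$. For $1\le t<r$, adjacent windows give
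\[
Y_t\oplus Y_{t+1}=z_t\oplus z_{t+r}.
\]
Every window $\{i,\dots,i+r-1\}$ with $i\in[r]$ contains exactly one of $t$ and $t+r$. By \eqref{eq:has}, each of the $2r$ nodes of $(p,q)$ has one of $z_t,z_{t+r}$, and so obtains the other. It then knows the whole list except possibly $z_r$, which it reads from $Y_1$.

Finally, $\sigma_t$ is its own inverse. So $V^{(t)}(p,q)$ is the $t$-th entry in the list of the far pair $\sigma_t(p,q)$, which consists of the same $2r$ nodes. Hence $p_1,\dots,p_r$ recover every packet of $V(p,q)$.

{\bf Load}: There are $F=X\prod_{i=1}^r(x_i-1)$ ordered far pairs, each costing $\frac{r}{2r-1}b$ bits. There are $\frac12(X^2-X-F)$ unordered near pairs, each costing $b$ bits. The load is therefore
\[
\frac1{X^2}\left(\frac{X^2-X-F}{2}+\frac{rF}{2r-1}\right)=\frac{X-1}{2X}+\frac{F}{X^2(4r-2)}=L_{\rm c}.
\]
Since $F<X^2$, this is less than $\frac12+\frac1{4r-2}=\frac r{2r-1}$, which is at most $\frac23$ for $r\ge2$. \hfill$\blacksquare$

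\section{Proof of Theorem~\ref{thm:conv}}
\label{app:conv}

Let $h(p)$ be the least $j$ such that $p$ contains $k_j$, and put $\mathcal U=\{(p,q):h(p)<h(q)\}$. Then $|\mathcal U|=\sum_j(n_{j-1}-n_j)n_j$. Give an observer all messages of a valid shuffle and all blocks indexed outside $\mathcal U$. We show by induction on $j$ that the observer recovers every $V(p,q)$ with $h(p)=j$.

A block $V(p,q)$ that node $k_j$ has satisfies $h(q)\le j$. Either it is indexed outside $\mathcal U$, or $h(p)<j$ and it is already recovered. The observer can thus run the decoder of $k_j$, whose output includes all blocks with $h(p)=j$. This completes the induction. The blocks indexed by $\mathcal U$ are uniform and independent of the others, so the messages contain at least $|\mathcal U|\,b$ bits. This proves \eqref{eq:conv}.

If the nodes of $\mathcal K_1$ come first, then $h$ takes $x_1$ values equally often. So $|\mathcal U|=\binom{x_1}{2}(X/x_1)^2$ and $L^*\ge\frac{x_1-1}{2x_1}$. For $x_1\ge3$, this gives $L_{\rm c}<\frac23\le2L^*$. For $x_1=2$, the product in \eqref{eq:Lc} is at most $1$, so
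\[
L_{\rm c}\le\frac12-\frac1{2X}+\frac1{6X}<\frac12\le2L^* .
\]
This proves the theorem. \hfill$\blacksquare$

{\bf The remaining bounds of~\cite{wcj}}: The points avoiding $k_1,\dots,k_j$ form a box. Choose each next node from a longest side of this box, and put $x_{r+1}=0$. For $x_{i+1}<\mu\le x_i$, the first $i$ sides are cut in turn from length $\mu$ to $\mu-1$. The $\ell$-th cut removes $(\mu-1)^{\ell-1}\mu^{i-\ell}\prod_{j>i}x_j$ points and leaves $\mu-1$ times as many. Thus \eqref{eq:conv} gives
\[
L^*\ge\frac1{X^2}\sum_{i=1}^r\Big(\prod_{j>i}x_j^2\Big)\sum_{\mu=x_{i+1}+1}^{x_i}\ \sum_{\ell=1}^i(\mu-1)^{2\ell-1}\mu^{2(i-\ell)} .
\]
This is the bound $L_{P2}$ of \cite[Theorem~3]{wcj}.\footnote{The product is printed there over $j<i$, which is a misprint. For $(x_1,x_2,x_3)=(4,2,2)$, the printed expression exceeds $1$, whereas ours equals $101/256\approx0.3945$, the value reported in~\cite{wcj}.} If all $x_i=m$, only $i=r$ contributes, and the innermost sum is $c_\mu\big(\mu^{2r}-(\mu-1)^{2r}\big)$ with $c_\mu=\frac{\mu-1}{2\mu-1}$. Since $c_{\mu+1}-c_\mu=\frac1{4\mu^2-1}$, summation by parts gives the bound of \cite[Theorem~2]{wcj}:
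\[
L^*\ge\frac12-\frac1{4m-2}-m^{-2r}\sum_{\mu=1}^{m-1}\frac{\mu^{2r}}{4\mu^2-1}.
\]

\end{document}
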